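\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rt}{\rightsquigarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\id}{id}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Definition}{Definition}

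\begin{document}

\title[Separable Equivalence and Defect Groups]{Separable Equivalence of Blocks and Abelian Defect Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C20; Secondary 16E40, 16G60}

\begin{abstract} Let $k$ be an algebraically closed field of characteristic $p>0$. Using Hochschild homology, we attach to each finite $p$-group a growth function that is monotone along split and separable extensions of group algebras. We deduce that separably equivalent blocks over $k$ with abelian defect groups have isomorphic defect groups. The same conclusion holds whenever one of the blocks is not wild, or has an elementary abelian defect group of rank less than $p$. We also show that, in any characteristic, $k[x]/(x^n)$ and $k[x]/(x^m)$ are separably equivalent only if $n=m$. \end{abstract}

\maketitle

\section*{Introduction}
We work over an algebraically closed field $k$, which has characteristic $p>0$ unless stated otherwise. Algebras and bimodules are finite-dimensional, and a block is a block of the group algebra of a finite group. Many properties that a block shares with its defect group result from the following relation, see \cite{Kad,Li1,BE}.

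\begin{Definition} An algebra $A$ {\it separably divides} an algebra $B$, written $A\mid B$, if there are bimodules ${}_AM_B$ and ${}_BN_A$, projective on either side, such that the $(A,A)$-bimodule $A$ is a direct summand of $M\otimes_BN$. If $A\mid B$ and $B\mid A$, the two algebras are {\it separably equivalent}. \end{Definition}

\begin{Remarks} (1) Let $A\!:\!B$ be an extension, with $A$ projective over $B$ on either side. If it is {\it split}, meaning that $B\lra A$ splits as a map of $(B,B)$-bimodules, then $B\mid A$. An example is $kP\!:\!kH$ for a subgroup $H\subseteq P$. If it is {\it separable}, meaning that $A\otimes_BA\lra A$ splits as a map of $(A,A)$-bimodules, then $A\mid B$.

(2) Separable division is transitive. A block with defect group $D$ is separably equivalent to $kD$. Morita equivalences, derived equivalences and stable equivalences of Morita type between blocks all give rise to separable equivalences, cf.\ \cite{Li1}. \end{Remarks}

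\noindent
This leads to the question whether a separable equivalence of blocks over $k$ preserves the order of the defect groups, cf.\ \cite{Li2,Pe}. One cannot expect the isomorphism type to be preserved in general, as there are non-isomorphic $2$-groups with isomorphic group algebras \cite{GMR}.

Separable equivalence is known to preserve complexity and representation type, including domesticity and polynomial growth \cite{Li1,Pe}. These invariants do not distinguish nontrivial cyclic groups. Writing $\Lambda_n:=k[x]/(x^n)$, Peacock \cite{Pe} proved that $\Lambda_n$ and $\Lambda_m$ are inequivalent for $n\le 6$ and $m\ne n$. To our knowledge, the question has remained open even for cyclic defect groups. In a different direction, Bessenrodt \cite{Bs} recovered an abelian defect group from the modules of the block. Our main result is the following.

\begin{thm*} Let $\cB$ and $\cB'$ be separably equivalent blocks with defect groups $D$ and $D'$. Then $D\cong D'$ in each of the following cases:
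\begin{enumerate}
\item The groups $D$ and $D'$ are abelian.
\item The group $D$ is elementary abelian of rank less than $p$.
\item The block $\cB$ is representation-finite or tame.
\end{enumerate}\end{thm*}

\noindent
In (2) and (3) nothing is assumed about $D'$. We also settle the problem for the algebras $\Lambda_n$, for all $n$ and in every characteristic. For arbitrary defect groups we obtain two invariants of separable equivalence (Corollary \ref{SE3}), but we do not decide whether the order is always preserved.

Farnsteiner's paper \cite{Fa} uses the splittings belonging to split and separable extensions to compare the growth functions of two tame algebras. Those functions count one-parameter families of modules. They are eventually zero for cyclic groups and unavailable for wild algebras. Our growth function also obeys ascent and descent, but measures a different quantity. A splitting yields a trace map that carries one socle to the other, and we record the degrees reached by iterated $p$-th powers of the socle in Hochschild homology.

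Several ingredients are borrowed. Power maps on $A/[A,A]$ go back to Brauer and were developed by K\"ulshammer \cite{Ku}. Their extension to higher degrees by edgewise subdivision is due to B\"okstedt, Hsiang and Madsen \cite{BHM}, and underlies Kaledin's non-commutative Cartier map \cite{Kal}. Our way of extracting leading terms is modelled on Mahowald's root invariant \cite{MR}. The computation for abelian groups rests on a theorem of Hesselholt and Madsen \cite{HM}.

Section 1 introduces towers of Hochschild homology classes, and Section 2 computes them for truncated polynomial algebras. The growth function of a $p$-group is defined in Section 3 and shown to be monotone in Section 4. The theorem is proved in Section 5.

\section{Towers in Hochschild Homology}
Homology and cohomology have coefficients in $k$, and are reduced for pointed spaces. Let $\TT$ be the circle group, $C_a\subseteq\TT$ its subgroup of order $a$, and $G:=C_p=\langle\sigma\rangle$. Modulo nilpotent elements, $H^\ast(G)$ is a polynomial ring $k[t]$, where $t$ is defined over $\FF_p$ and has degree $2$ for odd $p$ and degree $1$ for $p=2$. We let
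\[ \kappa : H^\ast(G)\lra k \]
be the homomorphism of $k$-algebras with $\kappa(t)=1$.

For a chain complex $\cK$ of $kG$-modules in non-negative degrees, we put $H^\ast_G(\cK):=H^\ast\Hom_{kG}(E\otimes_k\cK,k)$, where $E$ is a projective resolution of $k$. For the chains of a pointed $G$-space $Y$, this is the Borel cohomology $H^\ast_G(Y)$. Given $v\in H^\ast_G(Y)$ and $c\in H_\ast(Y)$, we write $\langle v,c\rangle$ for the value on $c$ of the image of $v$ in $H^\ast(Y)$.

A $G$-invariant cycle $y\in\cK_d$ is a chain map $k[d]\lra\cK$, and thus defines a linear form
\[ \ev_y : H^\ast_G(\cK)\lra H^{\ast-d}(G)\stackrel{\kappa}{\lra}k.\]
It depends linearly on $y$ and satisfies $\ev_y(\alpha v)=\kappa(\alpha)\ev_y(v)$ for $\alpha\in H^\ast(G)$. For cycles of the fixed point set $Y^G$ it depends only on the homology class. Thus every class $c\in H_\ast(Y^G)$, homogeneous or not, gives a form
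\[ \ev_c : H^\ast_G(Y)\lra H^\ast(G)\otimes_kH^\ast(Y^G)\stackrel{\kappa\otimes c}{\lra}k.\]
These forms are multiplicative for cross products, up to the usual signs.

By a {\it monoid algebra} we mean the algebra $A=k[\Pi]$ of a finite monoid $\Pi$ with zero, having basis $\Pi\smallsetminus\{0\}$. Group algebras and the $\Lambda_n$ are examples, and the class is closed under tensor products. The cyclic bar construction $X_A$ is the pointed cyclic set whose $n$-simplices, apart from the base point, are the words $w=(a_0,\ldots,a_n)$ in the basis. Its chain complex is the Hochschild complex, so that $H_\ast(X_A)=\HH_\ast(A)$.

Let $Y_A$ be the $p$-fold edgewise subdivision of $X_A$. Its $n$-simplices are the words of length $p(n+1)$, and $\sigma$ rotates them by $n+1$ places. We use the following facts, see \cite[\S\S1--2]{BHM}:
\begin{enumerate}
\item[(a)] The $G$-space $|Y_A|$ is homeomorphic to the restriction of the $\TT$-space $|X_A|$. Non-equivariantly, this homeomorphism is homotopic to a simplicial map $Y_A\lra X_A$ given by iterated face operators. We use it to identify $H_\ast(Y_A)$ with $\HH_\ast(A)$.
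\item[(b)] Repetition of words, $w\mapsto w^p$, is an isomorphism $X_A\cong Y_A^G$.
\end{enumerate}
By (b), the formula $\Delta(\sum\lambda_ww):=\sum\lambda_w^pw^p$ defines a semilinear bijection on chains, and hence a bijection $\Delta:\HH_\ast(A)\lra H_\ast(Y_A^G)$.

\begin{Definition} Let $c\in\HH_d(A)$ and $c'\in\HH_{d'}(A)$. We write $c\rt c'$ if there is $\tilde c\in c+\HH_{<d}(A)$ such that
\[ \ev_{\Delta\tilde c}(v)=\begin{cases}0 & \text{for } v\in H^{<d'}_G(Y_A),\\ \langle v,c'\rangle & \text{for } v\in H^{d'}_G(Y_A).\end{cases}\]
A {\it tower} of height $j$ over $c_0\in\HH_0(A)=A/[A,A]$ is a sequence $c_0\rt c_1\rt\cdots\rt c_j$ with $c_i\in\HH_{d_i}(A)$. We call $(d_1,\ldots,d_j)$ its {\it degree sequence}. \end{Definition}

\noindent
The classes may be zero, so the degrees are part of the data. Multiplying $c_0$ by a non-zero scalar does not change the set of degree sequences. Sequences will always be ordered lexicographically.

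\begin{Lemma}\label{T1} Let $c\in\HH_d(A)$ and $\tilde c\in c+\HH_{<d}(A)$. If $\ev_{\Delta\tilde c}$ vanishes in degrees $<d'$, then $c\rt c'$ for some $c'\in\HH_{d'}(A)$. In particular, every tower can be extended. \end{Lemma}

\begin{proof} Put $Y:=Y_A$. We claim that the kernel of $H^\ast_G(Y)\lra H^\ast(Y)$ is $H^{>0}(G)H^\ast_G(Y)$. For $p=2$ this is the Gysin sequence of a double covering. For odd $p$, let $\theta$ generate $H^1(G)$. The Leray--Hirsch theorem for the fibre $\TT/G$ gives $H^\ast_G(Y)=H^\ast_\TT(Y)\oplus\theta H^\ast_\TT(Y)$. By the Gysin sequence, the kernel of $H^\ast_\TT(Y)\lra H^\ast(Y)$ is $tH^\ast_\TT(Y)$. This proves the claim.

In degree $d'$, the form $\ev_{\Delta\tilde c}$ vanishes on this kernel. It is therefore induced by a linear form on $H^{d'}(Y)$. For the last assertion, take $d'=0$. \end{proof}

\noindent
A homomorphism of algebras $\varrho:A\lra\Mat_m(B)$ induces the {\it trace map}
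\[ f(a_0\otimes\cdots\otimes a_n):=\sum_{i_0,\ldots,i_n}\varrho(a_0)_{i_0i_1}\otimes\varrho(a_1)_{i_1i_2}\otimes\cdots\otimes\varrho(a_n)_{i_ni_0}.\]
This is a morphism of cyclic vector spaces. It thus induces a $G$-equivariant map from the chains of $Y_A$ to those of $Y_B$, compatible with the identification in (a). Although $f$ need not respect the chains of the fixed point sets, it does respect towers.

\begin{Proposition}\label{T2} Let $A$ and $B$ be monoid algebras, and let $f$ be the trace map of a homomorphism $\varrho:A\lra\Mat_m(B)$. Then $c\rt c'$ implies $f(c)\rt f(c')$. \end{Proposition}

\begin{proof} Write $\varrho(a)=\sum_b\varrho(a)_b\,b$, where $b$ runs through the basis of $B$ and $\varrho(a)_b\in\Mat_m(k)$. The coefficient of $w'=(b_0,\ldots,b_n)$ in the image of $w=(a_0,\ldots,a_n)$ is the trace of
\[ T:=\varrho(a_0)_{b_0}\cdots\varrho(a_n)_{b_n}.\]
Hence the coefficient of $w'^p$ in $f(w^p)$ is $\tr(T^p)=\tr(T)^p$. Consequently, if $z$ is a Hochschild cycle of degree $n$, then
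\[ y:=f(\Delta z)-\Delta f(z)\]
is a $G$-invariant cycle in the span of the non-fixed $n$-simplices of $Y_B$.

Let $\cK$ be the complex spanned by these simplices and all simplices of $Y_B$ of dimension $<n$. Let $\cK'\subseteq\cK$ be spanned by the fixed simplices of dimension $<n$. As $\cK/\cK'$ is a bounded complex of free $kG$-modules, the restriction
\[ H^\ast_G(\cK)\lra H^\ast_G(\cK')=H^\ast(G)\otimes_kH^\ast(\cK')\]
becomes bijective once $t$ is inverted. Changing rings along $\kappa$, we obtain
\[ k\otimes_{H^\ast(G)}H^\ast_G(\cK)\cong H^\ast(\cK').\]
The form $\ev_y$ factors through this space, so it is given by an element of $H_\ast(\cK')$. Thus $\ev_y=\ev_{\Delta e}$ on $H^\ast_G(Y_B)$ for some $e\in\HH_{<n}(B)$.

Now let $c$ have degree $d$, and let $\tilde c$ be as in the definition of $c\rt c'$. Applying the above to its homogeneous components, we find $\tilde e\in f(c)+\HH_{<d}(B)$ with $\ev_{\Delta\tilde e}=\ev_{\Delta\tilde c}\circ f^\ast$. Since $f^\ast$ preserves degrees and $\langle f^\ast v,c'\rangle=\langle v,f(c')\rangle$, the assertion follows. \end{proof}

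\noindent
Taking $\varrho$ to be an isomorphism, we see that towers do not depend on the chosen monoid basis.

\section{Truncated Polynomial Algebras}
In this section, $n>1$ is a power of $p$. The total degree in $x$ decomposes $X_{\Lambda_n}$ into a wedge of cyclic sets $X(n,a)$, $a\ge0$. Their subdivisions $Y(n,a)$ satisfy $Y(n,pa)^G\cong X(n,a)$.

Let $a\ge1$ and $d:=\lfloor(a-1)/n\rfloor$. Let $\lambda_d:=\CC(1)\oplus\cdots\oplus\CC(d)$, where $\TT$ acts on $\CC(i)$ with weight $i$, and let $S^{\lambda_d}$ be its one-point compactification. Hesselholt and Madsen \cite[Thm.~B]{HM} provide a $\TT$-equivariant homotopy equivalence
\[ |X(n,a)|\simeq S^{\lambda_d}\wedge W(n,a).\]
Here $W(n,a)=(\TT/C_a)_+$ if $n\nmid a$. If $n\mid a$, then $W(n,a)$ is the mapping cone of the projection $(\TT/C_{a/n})_+\lra(\TT/C_a)_+$. As $p$ divides $n$, the homology of $X(n,a)$ is two-dimensional in both cases. It has one generator of even degree $2\lfloor a/n\rfloor$ and one of odd degree $2d+1$.

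For $0<a<n$ and $j\ge0$, we single out one of the two degrees occurring in $H_\ast(X(n,p^ja))$:
\[ \delta_{n,a}(j):=\begin{cases}2\lfloor p^ja/n\rfloor & \text{if } n\ne2,\\ 2^j-1 & \text{if } n=2.\end{cases}\]

\begin{Lemma}\label{TP1} Let $0<a<n$, $j\ge1$ and $Y:=Y(n,p^ja)$. Let $c\in H_\ast(Y^G)$ be non-zero of degree $\delta_{n,a}(j-1)$. Then there are homogeneous classes $u,u'\in H^\ast_G(Y)$ with the following properties:
\begin{enumerate}
\item Their images form a basis of $H^\ast(Y)$, and $\deg u=\delta_{n,a}(j)$.
\item $\ev_c(u)=1$ and $\ev_c(u')=0$.
\item $\ev_e(u)=0$ for every $e\in H_\ast(Y^G)$ of degree smaller than that of $c$.
\end{enumerate}\end{Lemma}

\begin{proof} We replace $Y$ by $S^\lambda\wedge W$ as above. The Thom class $U\in H^\ast_G(S^\lambda)$ restricts on $S^{\lambda^G}$ to the fundamental class times the Euler class of $\lambda/\lambda^G$, which is a non-zero multiple of a power of $t$. We write $c=[S^{\lambda^G}]\times\bar c$ with $\bar c\in H_\ast(W^G)$. It suffices to achieve $\ev_c(u)\ne0$ in (2).

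Suppose first that $n\nmid p^ja$ or $n\mid p^{j-1}a$. Then $G$ acts trivially on $W$, and $\delta_{n,a}(j)\equiv\delta_{n,a}(j-1)$ modulo $2$. Complete $\bar c$ to a homogeneous basis of $H_\ast(W)$, and let $w,w'$ be the dual basis. The classes $u:=U\times w$ and $u':=U\times w'$ have the required properties, the degree of $u$ being determined by its parity.

In the remaining case, $p^ja/n$ is an integer prime to $p$. Then $W$ is a disc attached to a circle by a map of degree $n$, and its base point is the centre of the disc. The group $G$ rotates the disc and fixes the circle. The class $\bar c$ is a multiple of the class of a point $o$ of the circle, so (3) is vacuous. We construct two classes on $W$.

Collapsing the circle maps $W$ onto the sphere of a faithful character of $G$, with $o$ going to the origin. The Thom class pulls back to a class $w_2\in H^2_G(W)$ that generates $H^2(W)$ and satisfies $\ev_o(w_2)\ne0$.

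The Borel construction of $W$ has fundamental group $\ZZ/(n)\times G$, the second factor coming from the base point. Projection onto the first factor, reduced modulo $p$, is a class $w_1\in H^1_G(W)$ that generates $H^1(W)$. A radius and its rotation through $2\pi/p$ form a loop winding $n/p$ times around the circle. Hence $w_1$ restricts at $o$ to $n/p$ times a generator of $H^1(G)$. Since $\kappa$ kills $H^1(G)$ for odd $p$, we have $\ev_o(w_1)\ne0$ exactly when $n=2$.

For $n\ne2$ we take $u:=U\times w_2$ and $u':=U\times w_1$. For $n=2$ we take $u:=U\times w_1$ and $u':=U\times(w_2+tw_1)$. \end{proof}

\noindent
Fix $n$ and $a$. We define non-zero classes $e_j\in H_{\delta_{n,a}(j)}(X(n,p^ja))$ recursively. Let $e_0$ be the class of $x^a$. Given $e_{j-1}$, let $u_j,u'_j$ be provided by Lemma \ref{TP1} for $c=\Delta e_{j-1}$, and let $e_j$ be determined by $\langle u_j,e_j\rangle=1$.

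\begin{Lemma}\label{TP2} Let $A$ be a monoid algebra and $0<a<n$. If $c_0\rt\cdots\rt c_j$ is a tower for $A$, then $c_0\times e_0\rt\cdots\rt c_j\times e_j$ is a tower over $c_0\otimes x^a$ for $A\otimes_k\Lambda_n$. \end{Lemma}

\begin{proof} We have $Y_{A\otimes\Lambda_n}=\bigvee_bY_A\wedge Y(n,b)$, and only the summand with $b=p^ia$ matters at step $i$. By Lemma \ref{TP1}(1) and the Leray--Hirsch theorem, each homogeneous class on that summand has the form $\xi=v\times u_i+v'\times u_i'$ with homogeneous $v,v'\in H^\ast_G(Y_A)$. Choose $\tilde c$ as in the definition of $c_{i-1}\rt c_i$. Then
\[ \ev_{\Delta(\tilde c\times e_{i-1})}(\xi)=\ev_{\Delta\tilde c}(v)\quad\text{and}\quad\langle\xi,c_i\times e_i\rangle=\langle v,c_i\rangle.\]
No signs occur, because $u_i$, $e_{i-1}$ and $e_i$ have even degree when $p$ is odd. As $\deg\xi=\deg v+\deg e_i$, the assertion follows. \end{proof}

\begin{Proposition}\label{TP3} Let $A=\Lambda_{n_1}\otimes_k\cdots\otimes_k\Lambda_{n_r}$, where the $n_i>1$ are powers of $p$. Put $s:=x_1^{n_1-1}\cdots x_r^{n_r-1}$ and $\delta(j):=\sum_i\delta_{n_i,n_i-1}(j)$. Then $(\delta(1),\ldots,\delta(j))$ is the largest degree sequence of a tower of height $j$ over $s$. \end{Proposition}

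\begin{proof} The sequence occurs, by Lemma \ref{TP2} applied $r$ times to the tower $1\rt\cdots\rt1$ for the algebra $k$.

Let $u_j^{(i)}$ and $e_j^{(i)}$ be the classes belonging to $(n_i,n_i-1)$, and complete each $e_j^{(i)}$ to a homogeneous basis of $H_\ast(X(n_i,p^j(n_i-1)))$. For $c\in\HH_\ast(A)$, let $\varepsilon_j(c)$ be the coefficient of $e_j^{(1)}\times\cdots\times e_j^{(r)}$ in the component of $c$ of multidegree $p^j(n_1-1,\ldots,n_r-1)$. Thus $\varepsilon_0(s)=1$.

Consider any tower over $s$, and suppose that $d_{j-1}=\delta(j-1)$ and $\varepsilon_{j-1}(c_{j-1})\ne0$. Put
\[ u:=u_j^{(1)}\times\cdots\times u_j^{(r)}\in H^{\delta(j)}_G(Y_A).\]
By Lemma \ref{TP1}(3), a product $b=b_1\times\cdots\times b_r$ of basis elements satisfies $\ev_{\Delta b}(u)=0$ unless $\deg b_i\ge\deg e_{j-1}^{(i)}$ for every $i$. Classes of other multidegrees also evaluate to zero. Hence
\[ \ev_{\Delta\tilde c}(u)=\varepsilon_{j-1}(c_{j-1})^p\ne0\qquad\forall\ \tilde c\in c_{j-1}+\HH_{<d_{j-1}}(A).\]
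It follows that $d_j\le\delta(j)$. In case of equality we obtain $\varepsilon_j(c_j)=\langle u,c_j\rangle\ne0$, and the induction continues. \end{proof}

\section{The Growth Function of a $p$-Group}
Let $P$ be a finite $p$-group and $Y:=Y_{kP}$, formed with respect to the group basis. Apart from its base point, $Y$ is the nerve of the groupoid given by the action of the direct power $P^p$ on itself via
\[ h\cdot g=(h_ig_ih_{i+1}^{-1})_{i\in\ZZ/(p)},\]
and $G$ permutes the factors cyclically. Hence $H^\ast_G(Y)=\prod H^\ast(\Gamma)$, where $\Gamma$ runs through the stabilizers in $P\wr G$ of a set of orbit representatives.

The components of $Y^G$ correspond to the conjugacy classes of $P$. The component of $g$ is a classifying space for $C_P(g)$. Restriction to it is induced by the inclusion of $G\times C_P(g)$ into the stabilizer of $(g,\ldots,g)$, with $P$ embedded diagonally. Note that the centralizer of $\sigma$ in $P\wr G$ is $G\times P$.

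\begin{Lemma}\label{GF1} For every $d\ge0$ there is $d'\ge0$ such that $\ev_c$ is non-zero on $H^{\le d'}_G(Y)$ for each non-zero $c\in H_{\le d}(Y^G)$. \end{Lemma}

\begin{proof} Since $H^{\le d}(Y^G)$ is finite-dimensional, it suffices to show that the map $H^\ast_G(Y)\lra H^{\le d}(Y^G)$, given by restriction, $\kappa$ and truncation, is surjective.

We treat one orbit at a time. By the above, the components of $Y^G$ in an orbit with stabilizer $\Gamma$ give pairwise non-conjugate elements $\sigma_1,\ldots,\sigma_m\in\Gamma$ of order $p$ that map to $\sigma$ under $\Gamma\lra G$. We have
\[ H_i:=C_\Gamma(\sigma_i)=\langle\sigma_i\rangle\times K_i,\]
where $K_i$ is the kernel of $H_i\lra G$. The map in question is $H^\ast(\Gamma)\lra\prod_iH^{\le d}(K_i)$. By symmetry, it is enough to find a preimage of $(y,0,\ldots,0)$ for $y\in H^{\le d}(K_1)$.

Let $\eta\in H^\ast(H_1)$ be the Euler class of $\CC(1)\otimes\CC K_1$, where $\langle\sigma_1\rangle$ is identified with $G$. Let $\tau\in H_1$ be an element of order $p$ mapping to $\sigma$. If $\tau\ne\sigma_1$, then $\tau$ has a non-zero fixed vector, so $\eta$ restricts to zero on $\langle\tau\rangle$. On $\langle\sigma_1\rangle$ it restricts to a power of $t$, after scaling. We now replace $\eta$ by $\eta^q$, where $q>d$ is a power of $p$. For every subgroup $K\subseteq K_1$ centralizing $\tau$, the restriction of $\eta$ to $\langle\tau\rangle\times K$ is then congruent, modulo $H^\ast(G)\otimes H^{>d}(K)$, to a power of $t$ if $\tau=\sigma_1$, and to zero otherwise.

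Consider the transfer $\zeta:=\cores_{H_1}^\Gamma(\eta y)$. By the Mackey formula, its restriction to $H_i$ is a sum of transfers from subgroups $J=H_i\cap\gamma H_1\gamma^{-1}$. If $\sigma_i\notin J$, the corresponding term vanishes, because the transfer from $J$ to $\langle\sigma_i\rangle\times J$ is zero. Otherwise $J=\langle\sigma_i\rangle\times K$ with $K\subseteq K_i$, and the transfer is $\id\otimes\cores_K^{K_i}$. The term then lies in $H^\ast(G)\otimes H^{>d}(K_i)$, unless $\gamma^{-1}\sigma_i\gamma=\sigma_1$. The latter happens only for $i=1$ and the trivial double coset. Hence $\zeta$ maps to $(y,0,\ldots,0)$. \end{proof}

\noindent
The socle of $kP$ is spanned by $s_P:=\sum_{g\in P}g$. As non-central conjugacy classes have size divisible by $p$, the class of $s_P$ in $\HH_0(kP)$ is $\sum_{z\in Z(P)}[z]\ne0$.

\begin{Proposition}\label{GF2} There is a function $\nu_P:\NN\lra\NN_0$ such that, for every $j$, the sequence $(\nu_P(1),\ldots,\nu_P(j))$ is the largest degree sequence of a tower of height $j$ over $s_P$. \end{Proposition}

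\begin{proof} Suppose that a largest degree sequence of length $j\ge0$ exists. Every tower with this sequence has $c_j\ne0$. This is clear for $j=0$. For $j\ge1$, the vanishing of $c_j$ would allow us to increase $d_j$ by Lemma \ref{T1}. These towers can be extended, and Lemma \ref{GF1} bounds the degree $d_{j+1}$ of all their extensions. We let $\nu_P(j+1)$ be the maximum. \end{proof}

\noindent
We call $\nu_P$ the {\it growth function} of $P$. Its first value has a simple description. An element $z\in P$ with $z^p=1$ defines a homomorphism $G\lra P$, $\sigma\mapsto z$. For $\zeta\in H^\ast(P)$, we let $\zeta(z)$ be the value of $\kappa$ on the pull-back of $\zeta$.

\begin{Lemma}\label{GF3} Let $V:=\{z\in Z(P)\ ;\ z^p=1\}$. Then $\nu_P(1)$ is the least degree of a homogeneous class $\zeta\in H^\ast(P)$ with $\sum_{z\in V}\zeta(z)\ne0$. \end{Lemma}

\begin{proof} By Lemma \ref{T1}, $\nu_P(1)$ is the least degree in which $\ev_{\Delta s_P}$ is non-zero. For $g\in Z(P)$, the stabilizer of $(g,\ldots,g)$ is $G\times P$. The conjugacy class of the product of the entries is constant on orbits. Hence, for central $z$, the tuple $(gz,\ldots,gz)$ can lie in the same orbit only if $z\in V$. In that case it equals $h\cdot(g,\ldots,g)$ with $h_i=z^{-i}$, and $h^{-1}\sigma h=\sigma z^{\pm1}$, the sign being independent of $z$. So on each factor $H^\ast(G\times P)$ arising in this way, $\ev_{\Delta s_P}$ sends $\alpha\otimes\zeta$ to $\kappa(\alpha)\sum_{z\in V}\zeta(z)$. It vanishes on the other factors. \end{proof}

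\section{Ascent and Descent}
We first turn a splitting into a statement about traces. For a local symmetric algebra $A$, we denote by $s_A$ a generator of its socle.

\begin{Lemma}\label{SE1} Let $A$ and $B$ be local symmetric algebras, in any characteristic, such that $A\mid B$. Then there are a homomorphism $\varrho:A\lra\Mat_m(B)$ and a matrix $\varphi\in\Mat_m(B)$ with the following properties:
\begin{enumerate}
\item $\varphi$ commutes with $\varrho(A)$, and is either nilpotent or a scalar in $k^\times$.
\item $\tr(\varrho(s_A)\varphi)\equiv s_B$ modulo $[B,B]$.
\end{enumerate}\end{Lemma}

\begin{proof} Let $\iota:A\lra M\otimes_BN$ and $\pi:M\otimes_BN\lra A$ be bimodule maps with $\pi\iota=\id$, and let $\lambda_A,\lambda_B$ be symmetrizing forms. The formula
\[ \lambda_B(\psi(y)(x))=\lambda_A(\pi(x\otimes y))\qquad\forall\ x\in M,\ y\in N\]
defines a homomorphism $\psi:N\lra\Hom_B(M,B)$ of $(B,A)$-bimodules. There results a homomorphism of $(A,A)$-bimodules
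\[ \Theta:M\otimes_BN\lra\End_B(M)\ \ ;\ \ x\otimes y\mapsto x\,\psi(y)(-).\]
Since $B$ is local, $M$ is free over $B$, and we have $\lambda_B\circ\tr\circ\Theta=\lambda_A\circ\pi$. The endomorphism $\varphi:=\Theta\iota(1)$ commutes with the action $\varrho$ of $A$, and
\[ \lambda_B(\tr(\varrho(s_A)\varphi))=\lambda_A(s_A)\ne0.\]
The trace is the sum of the traces of the diagonal blocks. Passing to a summand, we may therefore assume that the bimodule $M$ is indecomposable and that
\[ \chi:\End_{A,B}(M)\lra B/[B,B]\ \ ;\ \ \varphi\mapsto\tr(\varrho(s_A)\varphi)\]
is non-zero. This map is $Z(B)$-linear. The $Z(B)$-module $B/[B,B]$ is dual to the local algebra $Z(B)$, so its socle is simple and is spanned by the class of $s_B$. Thus every non-zero submodule contains that class.

If $\chi$ does not vanish on the radical of the local algebra $\End_{A,B}(M)$, we find a nilpotent $\varphi$ with $\chi(\varphi)=s_B$. Otherwise the image of $\chi$ is $k\chi(1)$, and we find a scalar one. \end{proof}

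\begin{Theorem}\label{SE2} Let $P$ and $Q$ be finite $p$-groups such that $kP\mid kQ$.
\begin{enumerate}
\item We have $\nu_P\le\nu_Q$ in the lexicographic order.
\item If $\nu_P=\nu_Q$, there is a homomorphism $\varrho:kP\lra\Mat_m(kQ)$ such that $\tr\varrho(s_P)$ is a non-zero scalar multiple of $s_Q$ in $\HH_0(kQ)$.
\end{enumerate}\end{Theorem}

\begin{proof} Choose $\varrho$ and $\varphi$ as in Lemma \ref{SE1}. If $\varphi$ is a scalar, Proposition \ref{T2} carries towers over $s_P$ to towers over a non-zero multiple of $s_Q$. Thus $\nu_P\le\nu_Q$, and $\varrho$ has the property stated in (2).

Otherwise $\varphi^n=0$ for some power $n>2$ of $p$. We extend $\varrho$ to $kP\otimes_k\Lambda_n$ by $x\mapsto\varphi$. The resulting trace map sends $s_P\otimes x$ to $s_Q$. By Lemma \ref{TP2} and Proposition \ref{T2}, there are towers of every height over $s_Q$ with degrees
\[ d_j=\nu_P(j)+2\lfloor p^j/n\rfloor.\]
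Consequently, $\nu_P<\nu_Q$ in this case. \end{proof}

\noindent
In particular, $\nu_H\le\nu_P$ for every subgroup $H\subseteq P$. We put
\[ h(P):=\sup\{j\ge0\ ;\ \text{every element of } Z(P) \text{ is a } p^j\text{-th power in } P\}.\]

\begin{Corollary}\label{SE3} If blocks with defect groups $P$ and $Q$ are separably equivalent, then $\nu_P=\nu_Q$ and $h(P)=h(Q)$. \end{Corollary}

\begin{proof} The algebras $kP$ and $kQ$ divide each other, so Theorem \ref{SE2}(1) gives $\nu_P=\nu_Q$. The $p$-th power map is a well-defined semilinear operator on $\HH_0$, and it commutes with trace maps. The image of its $j$-th iterate on $\HH_0(kP)$ is spanned by the conjugacy classes of $p^j$-th powers. It therefore contains $s_P=\sum_{z\in Z(P)}[z]$ exactly when $j\le h(P)$. Theorem \ref{SE2}(2) now yields $h(P)\le h(Q)$, and equality follows by symmetry. \end{proof}

\section{Applications}
\subsection{The algebras $\Lambda_n$} In one variable, Lemma \ref{SE1} can be combined with an estimate of eigenvalues. This requires no assumption on $n$ or on the characteristic.

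\begin{Thm} Let $k$ have arbitrary characteristic. If $\Lambda_n\mid\Lambda_m$, then $n\le m$. In particular, $\Lambda_n$ and $\Lambda_m$ are separably equivalent only if $n=m$. \end{Thm}

\begin{proof} Write $\Lambda_m=k[[y]]/(y^m)$. We lift the matrices $\varrho(x)$ and $\varphi$ of Lemma \ref{SE1} to endomorphisms $\xi$ and $\phi$ of a free $k[[y]]$-module $L$. Modulo $y^m$, they commute, $\xi^n$ vanishes, and the trace of $T:=\xi^{n-1}\phi$ is non-zero.

Put $L_i:=\xi^iL+y^mL$ for $0\le i\le n$. As $L_n=y^mL_0$, we can continue this chain by setting $L_{i+n}:=y^mL_i$. Then $\xi L_i\subseteq L_{i+1}$ and $\phi L_i\subseteq L_i$ for all $i$, whence $T^nL\subseteq y^{m(n-1)}L$. Thus every eigenvalue of $T$, and hence also its trace, has valuation at least $m(n-1)/n$. We conclude that $m(n-1)/n\le m-1$, that is, $n\le m$. \end{proof}

\subsection{Abelian defect groups}

\begin{Thm}\label{AB1} Separably equivalent blocks with abelian defect groups have isomorphic defect groups. \end{Thm}

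\begin{proof} By Corollary \ref{SE3}, it suffices to recover an abelian $p$-group $P=C_{n_1}\times\cdots\times C_{n_r}$, with all $n_i>1$, from $\nu_P$. We have $kP\cong\Lambda_{n_1}\otimes_k\cdots\otimes_k\Lambda_{n_r}$. Let $b$ be the number of indices $i$ with $n_i=2$. Proposition \ref{TP3} gives
\[ (\dagger)\qquad\nu_P(j)=b\,(2^j-1)+\sum_{n_i\ne2}2\bigl(p^j-\lceil p^j/n_i\rceil\bigr).\]
Setting $\nu_P(0):=0$, we obtain
\[ \nu_P(j+1)-p\,\nu_P(j)=b+2(p-1)\,|\{i\ ;\ n_i\ne2,\ n_i>p^j\}|\qquad\forall\ j\ge0.\]
Large values of $j$ determine $b$. The remaining values then determine how often each other power of $p$ occurs among the $n_i$. \end{proof}

\begin{Thm} Suppose that blocks with defect groups $P$ and $Q$ are separably equivalent. If $P$ is elementary abelian of rank $r<p$, then $Q\cong P$. \end{Thm}

\begin{proof} If $r\le1$, then $kP$, and hence $kQ$, is representation-finite. Thus $Q$ is cyclic and Theorem \ref{AB1} applies. We may therefore assume that $r\ge2$, so that $p$ is odd. By Corollary \ref{SE3} and ($\dagger$), we have $\nu_Q(1)=2(p-1)r$.

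Let $V:=\{z\in Z(Q)\ ;\ z^p=1\}$. Modulo nilpotent elements, $H^\ast(V)$ is the ring $S=k[y_1,\ldots,y_c]$ of polynomial functions on $V\otimes_{\FF_p}k$, with degrees doubled. Let $R\subseteq S$ be the image of $H^\ast(Q)$, a graded subalgebra defined over $\FF_p$. As in \cite{BH}, the multiplication $V\times Q\lra Q$ shows that the comultiplication of $S$ maps $R$ into $S\otimes_kR$. Hence $R$ is stable under all Hasse derivatives. By Lemma \ref{GF3}, the least degree of a homogeneous polynomial $F\in R$ with $\sum_{z\in V}F(z)\ne0$ is $(p-1)r$. Fix such an $F$ of this degree.

We claim that $R$ contains all linear forms. If not, we may choose coordinates so that no linear form of $R$ involves $y_1$. Then $\partial F/\partial y_1=0$, since otherwise a suitable Hasse derivative of $F$ would be a linear form involving $y_1$. So all exponents of $y_1$ in $F$ are divisible by $p$. A monomial has non-zero sum over $V$ only if its exponent of $y_1$ is a positive multiple of $p-1$. This gives $(p-1)r\ge p(p-1)$, a contradiction.

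Thus $(y_1\cdots y_c)^{p-1}\in R$. Its sum over $V$ is non-zero, whence $c\ge r$. Consequently, $Q$ has a central subgroup $P_0\cong P$. If $P_0\ne Q$, then $P_0$ has index $p$ in an abelian subgroup $H$, which is isomorphic to $C_p^{r+1}$ or $C_{p^2}\times C_p^{r-1}$. In either case ($\dagger$) gives $\nu_P<\nu_H\le\nu_Q$, which is impossible. \end{proof}

\subsection{Blocks of finite and tame representation type}

\begin{Thm} Let $\cB$ and $\cB'$ be separably equivalent blocks with defect groups $P$ and $Q$. If $\cB$ is representation-finite or tame, then $P\cong Q$. \end{Thm}

\begin{proof} The two blocks have the same representation type \cite{Li1,Pe}. If it is finite, then $P$ and $Q$ are cyclic, and Theorem \ref{AB1} applies. Otherwise $p=2$, and each of $P$ and $Q$ is dihedral (possibly of order $4$), semidihedral or generalized quaternion, see \cite[(4.4.4)]{Be}.

Such a group of order $2^n$ satisfies $h=n-2$. This is clear for $n=2$. For $n\ge3$ the exponent is $2^{n-1}$, and the unique central involution lies in a cyclic subgroup of that order. Corollary \ref{SE3} therefore gives $|P|=|Q|$, and we may assume this order to be at least $8$.

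By Lemma \ref{GF3}, $\nu_P(1)$ is now the least positive degree in which the restriction $H^\ast(P)\lra H^\ast(Z(P))$ is non-zero. For a dihedral group, the second Stiefel--Whitney class of the natural plane representation shows that $\nu_P(1)\le2$. In the other two families the centre lies in a quaternion subgroup of order $8$. The cohomology classes of that subgroup in degrees $1$, $2$ and $3$ are nilpotent, so $\nu_P(1)\ge4$. Hence $P$ is dihedral if and only if $Q$ is.

Finally, suppose that $Q$ is generalized quaternion. Then every finite-dimensional $kQ$-module has a projective resolution with terms of bounded dimension. The trivial $kP$-module is a summand of $M\otimes_{kQ}(N\otimes_{kP}k)$ and thus inherits this property. It follows that $P$ contains no Klein four group, so $P$ is generalized quaternion as well. Interchanging the roles of $P$ and $Q$ completes the proof. \end{proof}

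\end{document}
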